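\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\def\Id{\text{\rm Id}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{H\"older continuity of semi-invertible Oseledets splittings via simultaneous returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dragi\v cevi\'c and Froyland: the Oseledets subspaces of a possibly noninvertible H\"older cocycle over a bi-Lipschitz base are H\"older continuous on compact sets of measure arbitrarily close to one. We compare two orbits only at times when both visit a fixed set on which the growth estimates are uniform. This removes the need for tempered estimates, Lyapunov norms and the adjoint cocycle. The same argument covers compact operators on Hilbert spaces and, more generally, quasi-compact cocycles on Banach spaces.
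\end{abstract}

\maketitle

\section{Introduction}

The multiplicative ergodic theorem (MET) of Oseledets~\cite{O} describes the growth of matrix products along the orbits of a dynamical system. Let $f$ be an invertible transformation of a metric space $(X,\rho)$ that preserves an ergodic Borel probability measure $\mu$. A measurable map $A\colon X\to\R^{d\times d}$ generates the \emph{cocycle}
\[
\cA(x,0)=\Id,\qquad \cA(x,n)=A(f^{n-1}x)\cdots A(fx)A(x).
\]
In its classical two-sided form, the MET requires invertible matrices and splits $\R^d$ into equivariant subspaces, one for each growth rate. Froyland, Lloyd and Quas found that the splitting survives in the \emph{semi-invertible} case, where the matrices may be singular.

\begin{theorem}[\cite{FLQ}]\label{met}
Suppose that
\begin{equation}\label{int}
\int_X\log^+\|A(x)\|\,d\mu(x)<\infty.
\end{equation}
Then there are exponents $-\infty\le\lambda_1<\dots<\lambda_k<\infty$ and, on an $f$-invariant set $X_0$ of full measure, a measurable splitting $\R^d=E_1(x)\oplus\dots\oplus E_k(x)$ such that $A(x)E_i(x)\subset E_i(fx)$, with equality when $\lambda_i$ is finite, and
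\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\log\|\cA(x,n)v\|=\lambda_i\quad\text{for $v\in E_i(x)\setminus\{0\}$.}
\end{equation}
\end{theorem}

When $f$ and $A$ are regular, the \emph{Oseledets subspaces} $E_i(x)$ are better than measurable. Brin~\cite{B} proved that stable and unstable distributions are H\"older continuous on sets of large measure. Ara\'ujo, Bufetov and Filip~\cite{ABF} did the same for each Oseledets subspace of an invertible H\"older matrix cocycle. Dragi\v cevi\'c and Froyland~\cite[Theorems~5 and~6]{DF} removed the invertibility of the matrices and also allowed compact operators on a Hilbert space. They were motivated by Markov chains in random environments and by transfer operators. Later, Luo and Zhao~\cite{LZ} treated Banach spaces over a compact base, obtaining the splitting for invertible operators and the filtration for noninvertible ones.

The proofs in~\cite{ABF,DF,LZ} share a plan. They start from growth and angle estimates whose constants are \emph{tempered}, that is, vary at an arbitrarily small exponential rate along orbits. They then treat the slow sums $E_1\oplus\dots\oplus E_i$ by a lemma of Brin, the fast sums by passing to the inverse or the adjoint cocycle, and the individual subspaces by a further geometric argument. For singular matrices the preparation is substantial. In~\cite{DF} it includes the temperedness of the growth constants and of the angles, the log-integrability of the inverse on the fast sums, and the identification of the Oseledets splitting of the adjoint.

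The purpose of this paper is to prove the theorems of Dragi\v cevi\'c and Froyland (Theorems~\ref{main} and~\ref{banach} below) with none of this preparation. Let $P(x)$ be the projection onto a slow sum along the complementary fast sum, and let $Q=\Id-P$. Then
\begin{equation}\label{diff}
P(x)-P(y)=P(x)Q(y)-Q(x)P(y).
\end{equation}
We fix a set $G$ of large measure on which forward growth is uniformly controlled. If two long, nearby orbit segments begin and end in $G$, then one product in~\eqref{diff} is small at their beginning and the other is small at their end. Birkhoff's theorem and the pigeonhole principle supply such segments, both starting and ending at $x,y$, of any large length up to a factor of two. Thus we never need to know how the constants deteriorate outside $G$. Each $E_i$ is then the range of a difference of two such projections. The only ergodic theorems used are the MET and Birkhoff's theorem. The tempered estimates of~\cite[Theorems~2 and~3]{DF}, which have their own interest, are neither used nor reproved.

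The ingredients have precedents. Our bound for $Q(x)P(y)$, and the choice of a time comparable to $\log(1/\rho(x,y))$, are Brin's argument~\cite{B} written with projections. Identities such as~\eqref{diff} are standard in the perturbation theory of exponential dichotomies; see~\cite[\S7.6]{H}, and~\cite{DZZ} for the tempered case. Simultaneous visits of two orbits to a set of large measure are familiar from the regularity theory of measurable coboundaries, which goes back to Liv\v sic~\cite{L}. The forward bounds of Section~2 are obtained by standard devices, also used in~\cite{FLQ2,GTQ}. Our contribution is the observation that simultaneous returns can replace temperedness, and that one comparison of orbit segments then controls the whole splitting.

\section{Semi-invertible cocycles and forward growth}

We work with matrices until Section~\ref{sec:banach}. Besides Theorem~\ref{met}, we use the following part of the classical one-sided MET.

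\begin{theorem}[\cite{O}; see {\cite[Theorem~1.6]{R}}]\label{classical}
Let $\cB$ be a matrix cocycle over $f$ whose generator satisfies~\eqref{int}. For almost every $x$, the matrices $(\cB(x,n)^*\cB(x,n))^{1/2n}$ converge, and the eigenvalues of the limit are the values taken by $\lim_n\|\cB(x,n)v\|^{1/n}$ for $v\ne0$.
\end{theorem}

Let $\cA$ be as in Theorem~\ref{met} and fix $1\le i<k$. For $x\in X_0$, put
\[
E(x)=E_1(x)\oplus\dots\oplus E_i(x),\qquad F(x)=E_{i+1}(x)\oplus\dots\oplus E_k(x).
\]
Let $P(x)$ be the projection onto $E(x)$ along $F(x)$, and let $Q(x)=\Id-P(x)$. By equivariance,
\begin{equation}\label{commute}
\cA(x,n)P(x)=P(f^nx)\cA(x,n),
\end{equation}
and likewise for $Q$. In a sum of vectors with distinct growth rates the fastest term dominates, so every nonzero vector of $F(x)$ has growth rate at least $\lambda_{i+1}>-\infty$. In particular, the surjection $\cA(x,n)\colon F(x)\to F(f^nx)$ is bijective. By ergodicity, $m=\dim F(x)$ is almost everywhere constant.

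Multiplying $A$ by a positive constant shifts all the exponents equally and does not affect the splitting, condition~\eqref{int} or H\"older continuity. We may therefore assume that
\[
\lambda_i<-\gamma<0<\lambda_{i+1}
\]
for some real number $\gamma$. We also fix a real number $\kappa>\int_X\log(1+\|A\|)\,d\mu$.

\begin{lemma}\label{good}
For every $\delta>0$ there are $C\ge1$ and a measurable set $G\subset X_0$ with $\mu(G)>1-\delta$ such that, for all $x\in G$ and $n\ge0$,
\begin{gather}
\|\cA(x,n)P(x)\|\le Ce^{-\gamma n},\label{slow}\\
\|v\|\le C\|\cA(x,n)v\|\quad\text{for $v\in F(x)$},\label{fast}\\
\prod_{j=0}^{n-1}\bigl(1+\|A(f^jx)\|\bigr)\le Ce^{\kappa n}.\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
For each inequality, the best constant at $x$ is a supremum over $n$ of measurable functions of $x$. It suffices to show that these three suprema are finite almost everywhere, and to let $G$ be the set where they are all at most a large number $C$.

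For~\eqref{prod}, this follows from Birkhoff's theorem. For~\eqref{slow}, the sequence $e^{\gamma n}\cA(x,n)P(x)v$ is bounded for each $v$ by~\eqref{rate}, so the uniform boundedness principle applies.

For~\eqref{fast}, apply the Gram--Schmidt process to the columns of $Q(x)$ to obtain measurable linear isometries $T(x)\colon\R^m\to F(x)$. The generator of the matrix cocycle
\begin{equation}\label{restrict}
\cB(x,n)=T(f^nx)^{-1}\cA(x,n)T(x)
\end{equation}
satisfies~\eqref{int}. The smallest singular value $s_n(x)$ of $\cB(x,n)$ is positive for every $n$, and Theorem~\ref{classical} gives $\lim_n s_n(x)^{1/n}\ge e^{\lambda_{i+1}}>1$ almost everywhere. Hence $\sup_n s_n(x)^{-1}<\infty$, as required.
\end{proof}

\section{Simultaneous returns of two orbits}

From now on we assume that $\mu$ is tight, meaning that there are compact sets of measure arbitrarily close to one. This is automatic if $X$ is a Borel subset of a complete separable metric space, and it is in any case forced by the conclusion of the main theorem. Every measurable set can then be approximated in measure by compact subsets.

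\begin{lemma}\label{returns}
Suppose that $\mu(G)>1-\delta$, where $0<\delta\le1/4$. There are a compact set $\Lambda\subset G$ with $\mu(\Lambda)>1-\delta$ and an integer $N_0\ge1$ with the following property. For all $x,y\in\Lambda$ and every integer $N\ge N_0$, some integer $n\in(N,2N]$ satisfies
\[
f^nx,\ f^ny,\ f^{-n}x,\ f^{-n}y\in G.
\]
\end{lemma}

\begin{proof}
Let $b_N(x)$ be the number of integers $n\in(N,2N]$ for which $f^nx\notin G$ or $f^{-n}x\notin G$. Birkhoff's theorem for $f$ and $f^{-1}$ gives
\[
\limsup_{N\to\infty}\frac{b_N(x)}{N}\le2\mu(X\setminus G)<\frac12\quad\text{for almost every $x$.}
\]
Thus the sets $\{x\in G: b_N(x)<N/2\text{ for all }N\ge N_0\}$ increase with $N_0$ to a subset of full measure in $G$. For large $N_0$, this set contains a compact set $\Lambda$ with $\mu(\Lambda)>1-\delta$. If $x,y\in\Lambda$ and $N\ge N_0$, then $b_N(x)+b_N(y)<N$, so one of the $N$ integers in $(N,2N]$ is counted by neither term.
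\end{proof}

\section{H\"older continuity of the Oseledets projections}

Assume now that $f$ is bi-Lipschitz and $A$ is H\"older continuous. Thus there are $L\ge1$ and $H,\nu>0$ such that
\begin{equation}\label{reg}
\rho(f^{\pm1}x,f^{\pm1}y)\le L\rho(x,y),\qquad \|A(x)-A(y)\|\le H\rho(x,y)^\nu
\end{equation}
for all $x,y\in X$. Neither $X$ nor $A$ needs to be bounded. As in~\cite{DF}, the distance between two subspaces is
\[
\dist(V,W)=\max\Bigl\{\sup_{v\in V,\ \|v\|=1}\dist(v,W),\ \sup_{w\in W,\ \|w\|=1}\dist(w,V)\Bigr\}.
\]
If $\Pi$ and $\Pi'$ are any projections with ranges $V$ and $W$, then
\begin{equation}\label{gap}
\dist(V,W)\le\|\Pi-\Pi'\|,
\end{equation}
because $\dist(v,W)\le\|v-\Pi'v\|=\|(\Pi-\Pi')v\|$ for $v\in V$, and symmetrically for $w\in W$.

The next lemma compares two orbit segments. Take $G$ and $C$ from Lemma~\ref{good}, and set $\sigma=1+2\kappa+\nu\log L$ and $K=2C^3(1+C^2H)$.

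\begin{lemma}\label{compare}
Let $n\ge1$, and suppose that $x$, $y$, $x'=f^nx$ and $y'=f^ny$ all belong to $G$. With $r=\min\{\rho(x,y),\rho(x',y')\}$, we have
\[
\max\bigl\{\|Q(x)P(y)\|,\ \|P(x')Q(y')\|\bigr\}\le K\bigl(e^{-\gamma n}+e^{\sigma n}r^\nu\bigr).
\]
\end{lemma}

\begin{proof}
The difference $\Delta=\cA(x,n)-\cA(y,n)$ is the telescoping sum
\[
\Delta=\sum_{j=0}^{n-1}\cA(f^{j+1}x,n-j-1)\bigl(A(f^jx)-A(f^jy)\bigr)\cA(y,j).
\]
In each term, both outer factors have norm at most $Ce^{\kappa n}$ by~\eqref{prod}, and the middle factor has norm at most $H(L^nr)^\nu$ by~\eqref{reg}. Since $n\le e^n$, we get $\|\Delta\|\le C^2He^{\sigma n}r^\nu$.

For $z\in\{x,y\}$, let $R(z)=\bigl(\cA(z,n)|_{F(z)}\bigr)^{-1}Q(f^nz)$. Then, using~\eqref{commute},
\[
R(x)\cA(x,n)=Q(x),\qquad \cA(y,n)R(y)=Q(y').
\]
It follows that
\begin{align*}
Q(x)P(y)&=R(x)\cA(x,n)P(y)=R(x)\bigl[\cA(y,n)P(y)+\Delta P(y)\bigr],\\
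P(x')Q(y')&=P(x')\cA(y,n)R(y)=\bigl[\cA(x,n)P(x)-P(x')\Delta\bigr]R(y).
\end{align*}
On $G$ we have $\|P\|\le C$, by~\eqref{slow} at time zero, and hence $\|Q\|\le2C$. So $\|R(z)\|\le2C^2$ by~\eqref{fast}, while both brackets have norm at most $C(e^{-\gamma n}+\|\Delta\|)$ by~\eqref{slow}. The lemma follows.
\end{proof}

We can now prove the main theorem, which contains~\cite[Theorem~5]{DF}. Write $\Pi_i(x)$ for the projection onto $E_i(x)$ along the sum of the other Oseledets subspaces.

\begin{theorem}\label{main}
Let $f$ be a bi-Lipschitz bijection of a metric space $X$ that preserves a tight ergodic Borel probability measure $\mu$. Let $A\colon X\to\R^{d\times d}$ be H\"older continuous and satisfy~\eqref{int}. Then there is $\beta\in(0,1]$ such that, for every $\delta>0$, there are a compact set $\Lambda\subset X_0$ with $\mu(\Lambda)>1-\delta$ and a constant $M$ for which
\[
\dist(E_i(x),E_i(y))\le\|\Pi_i(x)-\Pi_i(y)\|\le M\rho(x,y)^\beta
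\]
for all $x,y\in\Lambda$ and $1\le i\le k$.
\end{theorem}

\begin{proof}
We may assume that $k\ge2$ and $\delta\le1/4$.

\textsl{Step 1 -- The projection associated with one gap:}
Fix $i<k$ and keep the notation above. Let $\Lambda\subset G$ and $N_0$ be given by Lemma~\ref{returns}. For distinct $x,y\in\Lambda$, define $t\in\R$ by $\rho(x,y)^\nu=e^{-(\gamma+2\sigma)t}$.

Suppose that $t\ge N_0$. Lemma~\ref{returns} with $N=\lfloor t\rfloor$ gives an integer $n\in(t,2t]$ such that $f^{\pm n}x,f^{\pm n}y\in G$. Lemma~\ref{compare} bounds $Q(x)P(y)$ when applied to the segments of length $n$ starting at $x,y$. It bounds $P(x)Q(y)$ when applied to those ending at $x,y$. In both cases $r\le\rho(x,y)$, so~\eqref{diff} yields
\[
\|P(x)-P(y)\|\le2K\bigl(e^{-\gamma t}+e^{2\sigma t}\rho(x,y)^\nu\bigr)=4Ke^{-\gamma t}.
\]
If instead $t<N_0$, then $\|P(x)-P(y)\|\le2C\le2Ce^{\gamma N_0}e^{-\gamma t}$. Since
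\[
e^{-\gamma t}=\rho(x,y)^{\beta_i},\qquad\text{where}\quad\beta_i=\frac{\nu\gamma}{\gamma+2\sigma},
\]
the map $P$ is $\beta_i$-H\"older on $\Lambda$. The exponent $\beta_i$ does not depend on $\delta$.

\textsl{Step 2 -- The individual subspaces:}
Denote the projection of Step~1 by $P_i$, and set $P_0=0$ and $P_k=\Id$. Apply Step~1 to each $i<k$ with $\delta/k$ in place of $\delta$, and intersect the resulting compact sets. On the intersection each $P_i$ is bounded, and hence is also H\"older with exponent $\beta=\min\{1,\beta_1,\dots,\beta_{k-1}\}$. The same is true of $\Pi_i=P_i-P_{i-1}$, and~\eqref{gap} completes the proof.
\end{proof}

In the finite-dimensional part of~\cite{DF}, the base is described as invertible and Lipschitz. This has to be read as bi-Lipschitz: the proof there applies the Lipschitz estimate to a cocycle over $f^{-1}$, and the Hilbert space statement says bi-Lipschitz explicitly. The following example shows that the theorem is false under the weaker reading.

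\begin{example}
Let $f$ be the left shift on $X=\{0,1\}^\Z$ with the uniform Bernoulli measure. Put $\rho(x,y)=\sup_jw_j|x_j-y_j|$, where $w_j=2^{-j}$ for $j\ge0$ and $w_j=2^{-j^2}$ for $j<0$. Since $w_{j-1}\le2w_j$, the homeomorphism $f$ is Lipschitz. Let
\[
A(x)=\begin{pmatrix}1&0\\x_0&1/2\end{pmatrix},\qquad h(x)=\sum_{j\ge1}2^{1-j}x_{-j}\in[0,2].
\]
Then $A$ is Lipschitz and $h(fx)=x_0+h(x)/2$, so $E_1(x)=\R(0,1)$ and $E_2(x)=\R(1,h(x))$ almost everywhere. Flipping one coordinate preserves $\mu$. Hence, for each $j\ge1$, any set of measure greater than $1/2$ contains points $x,y$ that differ exactly in the coordinate $-j$. For these points $\rho(x,y)=2^{-j^2}$, while $\dist(E_2(x),E_2(y))\ge|h(x)-h(y)|/5=2^{1-j}/5$. So $E_2$ is not H\"older continuous on any such set.
\end{example}

\section{Cocycles on Hilbert and Banach spaces}\label{sec:banach}

Let $X$ be a Borel subset of a complete separable metric space and let $Y$ be a Banach space, not necessarily separable. Complex spaces are regarded as real ones. Suppose that $A$ takes values in the bounded operators on $Y$, and that~\eqref{int} and~\eqref{reg} hold in the operator norm.

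For an operator $S$, let $\|S\|_{\rm ic}$ be the infimum of those $r$ for which finitely many balls of radius $r$ cover the image of the unit ball. The cocycle is \emph{quasi-compact} if, almost everywhere,
\[
\alpha:=\lim_{n\to\infty}\frac1n\log\|\cA(x,n)\|_{\rm ic}<\lim_{n\to\infty}\frac1n\log\|\cA(x,n)\|.
\]
For such cocycles, Theorem~\ref{met} is replaced by~\cite[Theorem~17]{FLQ2}. It gives exponents $\lambda_1>\lambda_2>\dots>\alpha$, now listed in decreasing order, whose number $p$ may be infinite. If $p$ is finite, put $\lambda_{p+1}=\alpha$. For each finite $i\le p$ and all $x$ in an invariant set of full measure, there is a splitting into closed subspaces
\begin{equation}\label{split}
Y=E_1(x)\oplus\dots\oplus E_i(x)\oplus V_{i+1}(x),
\end{equation}
where $V_1=Y$ and $V_j=E_j\oplus V_{j+1}$, with the following properties.
\begin{enumerate}
\item[(a)] Each $E_j(x)$ has constant finite dimension, $A(x)E_j(x)=E_j(fx)$, and~\eqref{rate} holds.
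\item[(b)] We have $A(x)V_{i+1}(x)\subset V_{i+1}(fx)$, and $\limsup_n\frac1n\log\|\cA(x,n)v\|\le\lambda_{i+1}$ for all $v\in V_{i+1}(x)$.
\item[(c)] Up to a null set, $X$ is a countable union of Borel sets $X_l$ on each of which the subspaces are continuous. So is, in operator norm, the projection onto $V_{i+1}(x)$ along $E_1(x)\oplus\dots\oplus E_i(x)$ (see~\cite[Section~2]{FLQ2}).
\end{enumerate}

\begin{theorem}\label{banach}
In this setting, let $\cA$ be quasi-compact. For every finite $i\le p$ and every $\delta>0$, all the subspaces in~\eqref{split}, and the associated projections, are H\"older continuous on a compact set of measure greater than $1-\delta$. The H\"older exponent can be chosen independently of $\delta$.
\end{theorem}

\begin{proof}
Take $E=V_{i+1}$ and $F=E_1\oplus\dots\oplus E_i$, define $P$, $Q$ and $m$ as before, and rescale $A$ so that $\lambda_{i+1}<-\gamma<0<\lambda_i$. The functions $\|\cA(x,n)P(x)\|$ are measurable by~(c), and the proofs of~\eqref{slow} and~\eqref{prod} are unchanged. For~\eqref{fast} we need a substitute for the isometries $T(x)$.

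Given $z\in X_l$, an Auerbach basis of $F(z)$ (an orthonormal basis, in a Hilbert space) defines an isomorphism $T_z\colon\R^m\to F(z)$ with $\|T_z^{\pm1}\|\le\sqrt m$. On the relatively open set
\[
\{x\in X_l:\|Q(x)-Q(z)\|<1/2\},
\]
the map $T(x)=Q(x)T_z$ is an isomorphism onto $F(x)$, depends continuously on $x$, and satisfies $\|T(x)^{\pm1}\|\le2\sqrt m$. Since $X$ is separable, countably many of these sets cover $\bigcup_lX_l$. At each point we use the first one that contains it.

The generator of the cocycle~\eqref{restrict} is then continuous on each of countably many Borel sets covering almost all of $X$, so it is measurable. Its norm is at most $4m\|A(x)\|$, and all nonzero vectors have growth rate at least $\lambda_i>0$. As in Lemma~\ref{good}, the measurable function $4m\sup_ns_n(x)^{-1}$ is finite almost everywhere, and it serves as the constant in~\eqref{fast} at $x$.

Thus Lemma~\ref{good} holds. Lemmas~\ref{returns} and~\ref{compare} and Step~1 of the proof of Theorem~\ref{main} use neither the dimension nor an inner product. They show that for each $j\le i$, the projection $Q_j$ onto $E_1\oplus\dots\oplus E_j$ along $V_{j+1}$ is bounded and H\"older continuous on a compact set of measure greater than $1-\delta/i$, with an exponent independent of $\delta$. The projections associated with~\eqref{split} are $Q_j-Q_{j-1}$, where $Q_0=0$, and $\Id-Q_i$. We intersect the compact sets and apply~\eqref{gap}.
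\end{proof}

If every $A(x)$ is compact, then $\alpha=-\infty$. Either the cocycle is quasi-compact, or it has no finite exponent and there is nothing to prove. Hence Theorem~\ref{banach} gives the H\"older continuity asserted in both cases of~\cite[Theorem~6]{DF}, with finitely or infinitely many exponents.

\end{document}
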